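\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On the range in which the Bateman--Pomerance--Vaughan bound is attained}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n=p_1p_2\ldots p_k$ the height $A_n$ of the cyclotomic polynomial $\Phi_n$ is at most $M_n=\prod_{i=1}^{k-2}p_i^{2^{k-1-i}-1}$. We prove that $A_n\gg_k M_n$ for some primes $p_i\in[x_i,3x_i]$, provided that the prescribed sizes are large and for each $i$ either $x_{i+1}=x_i$ or $x_{i+1}\ge(x_1\ldots x_i)^3$. It follows that $M_n$ is pointwise the least bound of the form $p_1^{\gamma_1}\ldots p_k^{\gamma_k}$. Some condition on the sizes is necessary: for every $k\ge5$ there are sizes at which $A_n$ is always smaller than $M_n$ by a power of $n$. For $k=3$ there are no such sizes.
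\end{abstract}

\maketitle

\section{Introduction}

Denote by $A_n$ the height of the cyclotomic polynomial $\Phi_n$, that is, the largest absolute value of its coefficients. As usual, it is enough to consider $n=p_1p_2\ldots p_k$ with odd primes $p_1<p_2<\ldots<p_k$. Implied constants depend only on $k$, unless we say otherwise. P.T.~Bateman, C.~Pomerance and R.C.~Vaughan \cite{BPV} showed that
$$A_n\le M_n=\prod_{i=1}^{k-2}p_i^{2^{k-1-i}-1},$$
and B.~Bzd\k{e}ga \cite{B1,B3} improved this by factors depending on $k$.

For general $k$, the order $M_n$ is known to be attained in two opposite situations. In the first one all the primes have the same size. This case was treated in \cite{BPV} with a logarithmic loss, which \'A.~Bors\'anyi \cite{Bo} removed by using bounded gaps between primes. In the second one each prime is far larger than its predecessors. Here Bzd\k{e}ga \cite{B2} proved that for $k\ge3$, any $\varepsilon>0$ and any function $h$ there is an $n$ with $p_i\ge h(p_1\ldots p_{i-1})$ for all $i$ and $A_n>(1-\varepsilon)c_kM_n$, where
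$$c_k=\frac1k\left(\frac2\pi\right)^{3\cdot2^{k-3}}\prod_{j=3}^{k-1}j^{-2^{k-1-j}}.$$
His argument gives no upper bound for the primes.

Our main result covers both situations and all their mixtures. The sizes of the primes are prescribed in advance, and polynomial growth is enough. Put
\begin{equation}\label{ell}
\ell_1=1,\qquad \ell_{j+1}=\frac{\Gamma\left(\frac{j+1}2\right)^2}{\pi\,\Gamma\left(\frac j2+1\right)^2}\,\ell_1\ell_2\ldots\ell_j.
\end{equation}

\begin{theorem}\label{T main}
Let $k\ge3$ and let $x_1\le x_2\le\ldots\le x_k$ be real numbers, with $x_1$ large enough in terms of $k$. Suppose that for every $i<k$
$$x_{i+1}=x_i\qquad\text{or}\qquad x_{i+1}\ge(x_1x_2\ldots x_i)^3.$$
\begin{itemize}
\item[(i)] There exists $n=p_1p_2\ldots p_k$ with $x_i\le p_i\le3x_i$ and $A_n\gg M_n$.
\item[(ii)] If the second alternative holds for every $i$, then we can have $A_n\ge(\ell_k-o(1))M_n$ as $x_1\to\infty$. Moreover $\ell_k>c_k$.
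\end{itemize}
\end{theorem}

Part (ii) contains the theorem of \cite{B2}. It applies, for instance, whenever $x_{i+1}\ge x_i^4$ for all $i$. In \cite{B2} it was deduced that the exponents in $M_n$ are optimal in a lexicographical order. By part (i) they are optimal in the strongest sense.

\begin{corollary}\label{C monomial}
Let $\gamma_1,\ldots,\gamma_k$ be real. A bound $A_n\le Cp_1^{\gamma_1}\ldots p_k^{\gamma_k}$ holds with some constant $C$ for all $n=p_1\ldots p_k$ if and only if $p_1^{\gamma_1}\ldots p_k^{\gamma_k}\ge M_n$ for all these $n$.
\end{corollary}

For example, $p_1^8p_2p_3^2$ is not a bound for $k=5$, although neither of the two earlier constructions rules it out.

It is natural to ask whether the hypothesis on the $x_i$ can be dropped. Let us call a vector $0<\alpha_1\le\ldots\le\alpha_k$ \emph{extremal} if, along some sequence $x\to\infty$, there are numbers $n$ with $p_i=x^{\alpha_i+o(1)}$ and $A_n\ge M_nx^{-o(1)}$. For $k=3$ every vector is extremal.

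\begin{theorem}\label{T three}
Let $0<\alpha_1\le\alpha_2\le\alpha_3$ and $\varepsilon>0$. For every large $x$ there exists $n=p_1p_2p_3$ with $x^{\alpha_i}\le p_i\le x^{\alpha_i+\varepsilon}$ and $A_n\gg p_1$. The implied constant depends on the $\alpha_i$ and on $\varepsilon$.
\end{theorem}

For larger $k$ the answer is negative, and a dichotomy of the same kind as in Theorem \ref{T main} is forced.

\begin{theorem}\label{T six}
Let $3\le i\le k-3$ and $\Delta_i=\min\left\{\frac{p_{i+1}}{p_i},\frac{p_{i-2}p_{i-1}}{p_{i+2}}\right\}$. Then
$$A_n\ll M_n\Delta_i^{-1/3}(\log p_{i+3})^k.$$
If $i\le k-5$, then the logarithmic factor can be omitted.
\end{theorem}

So if $A_n\gg M_n$, then for $3\le i\le k-5$ we have
$$p_{i+1}\ll p_i\qquad\text{or}\qquad p_{i+2}\gg p_{i-2}p_{i-1}.$$
In particular, primes of pairwise different orders of magnitude must grow doubly exponentially in $i$, and by Theorem \ref{T main} doubly exponential growth suffices. There is an obstruction already for five primes.

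\begin{theorem}\label{T five}
For every $\varepsilon>0$ there exists $\eta>0$ with the following property. If $k\ge5$, $p_4\le p_1^{1+\eta}$ and $p_1^{1+\varepsilon}\le p_5\le p_1^{3/2-\varepsilon}$, then $A_n\ll_{k,\varepsilon}M_np_1^{-\eta}$.
\end{theorem}

Thus all vectors are extremal for $k=3$, and this fails for every $k\ge5$. We are not able to decide the case $k=4$, nor to list all extremal vectors. For example, $(1,\theta,\ldots,\theta^{k-1})$ is extremal for $\theta=1$ and for $\theta\ge4$. For $k\ge6$ it is not extremal if $1<\theta<\theta_0$, where $\theta_0\approx1.22$ is the positive root of $\theta^4=\theta+1$. The range $\theta_0\le\theta<4$ remains open.

\section{Preliminaries and ternary case}

We write $e(w)=e^{2\pi iw}$, and $\|x\|$ for the distance from $x$ to $\mathbb Z$. Let $S_n$ be the sum of the absolute values of the coefficients of $\Phi_n$. For $0\le j\le k$ put
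$$n_j=p_1\ldots p_j,\qquad M_j=M_{n_j},\qquad N_j=n_jM_j,$$
so that $N_0=1$. For a set $I$ of indices put $p_I=\prod_{i\in I}p_i$, and define
$$F_j(w)=\prod_{I\subseteq\{1,\ldots,j\}}\bigl(1-e(w/p_I)\bigr)^{(-1)^{|I|}}.$$
Then $F_0(w)=1-e(w)$, and $F_j(w)=\Phi_{n_j}(e(w/n_j))$ for $j\ge1$. So $F_j$ is entire and has period $n_j$. Also $A_n\ge|F_k(y)|/n$ for every real $y$.

Grouping the sets $I$ by their two largest elements, we obtain
\begin{equation}\label{product}
F_j(w)=\frac{1-e(w)}{\prod_{m=1}^j(1-e(w/p_m))}\,G_j(w),\qquad G_j(w)=\prod_{1\le l<m\le j}F_{l-1}\left(\frac w{p_lp_m}\right).
\end{equation}
This is a form of the factorization found in \cite{B1}. In the same way
\begin{equation}\label{MN}
N_j=\prod_{\substack{I\subseteq\{1,\ldots,j\}\\ |I|\text{ odd}}}p_{\min I},\qquad M_j=\prod_{1\le l<m\le j}N_{l-1}.
\end{equation}
For $j\ge1$ we have $S_{n_j}\le n_jA_{n_j}\le N_j$. Hence for all $j\ge0$
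\begin{equation}\label{strip}
|F_j(w)|\ll N_j,\qquad|F_j'(w)|\ll N_j\qquad(|\operatorname{Im}w|\le1).
\end{equation}
Let $\delta_m(w)$ be the distance from $w$ to $p_m\mathbb Z$. By \eqref{product},
\begin{equation}\label{delta}
|F_j(w)|\ll\frac{n_j|G_j(w)|}{\delta_1(w)\ldots\delta_j(w)}\qquad(|\operatorname{Im}w|\le1),
\end{equation}
and for $w\in\frac12+\mathbb Z$ both sides have the same order.

The first lemma describes the points at which $F_j$ is large.

\begin{lemma}\label{L large}
Let $K\ge1$, $j\ge1$, $x\in\mathbb R$ and $|F_j(x)|\gg N_j/K$. For $a\le j$ let $X_a$ be a multiple of $p_a$ nearest to $x$. Then
\begin{itemize}
\item[(i)] $|x-X_a|\ll K$;
\item[(ii)] if $a<b\le j$ and $X_a=X_b$, then $p_b\ll K^2$;
\item[(iii)] if $l<m\le j$, then $|F_{l-1}(x/p_lp_m)|\gg N_{l-1}/K$ or $p_m\ll K$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the circle of radius $\frac12$ around an integer nearest to $x$. By the maximum principle it contains a point $w$ with $|F_j(w)|\gg N_j/K$. We have $|w-x|\le1$ and $\delta_m(w)\ge\frac12$ for all $m$. By \eqref{MN} and \eqref{delta},
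$$\frac1K\ll\prod_{m\le j}\frac1{\delta_m(w)}\prod_{l<m\le j}\frac{|F_{l-1}(w/p_lp_m)|}{N_{l-1}}.$$
Every factor on the right is $O(1)$, so every factor is $\gg1/K$. This gives (i), and together with the bound for the derivative in \eqref{strip} it gives (iii).

Now let $X_a=X_b$, and let $l\le a$ be the least index with $p_l\mid X_b$. The integer $X_b/p_lp_b$ is coprime to $n_{l-1}$, so it is a zero of $F_{l-1}$. By (i) and \eqref{strip} we get $|F_{l-1}(w/p_lp_b)|\ll N_{l-1}K/p_b$, and (ii) follows.
\end{proof}

Define $K_j\ge1$ by $\max_{y\in\frac12+\mathbb Z}|G_j(y)|=2^jM_j/K_j$.

\begin{lemma}\label{L height}
For $1\le j\le k$ we have
$$\frac{A_n}{M_n}\ll\frac{A_{n_j}}{M_j}\ll\frac{(\log p_j)^j}{K_j}.$$
If $j\le k-2$, then $A_n/M_n\ll1/K_j$.
\end{lemma}

\begin{proof}
Let $y$ run over the $n_j$ half-integers in $[0,n_j]$. Since $\deg\Phi_{n_j}<n_j$, discrete Fourier inversion gives
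\begin{equation}\label{fourier}
A_{n_j}\le\frac1{n_j}\sum_y|F_j(y)|\ll\sum_y\frac{|G_j(y)|}{\delta_1(y)\ldots\delta_j(y)}.
\end{equation}
The Cauchy and Parseval relations give $S_{n_j}^2\le\sum_y|F_j(y)|^2$. By the Chinese remainder theorem,
$$\sum_y\prod_m\delta_m(y)^{-1}\ll(\log p_j)^j,\qquad\sum_y\prod_m\delta_m(y)^{-2}\ll1.$$
Hence $A_{n_j}\ll M_j(\log p_j)^j/K_j$ and $S_{n_j}\ll N_j/K_j$.

To pass from $n_j$ to $n$ we use a standard recursion. Put $\Psi_m(z)=(z^m-1)/\Phi_m(z)$. We have $\Psi_{n_{i+1}}(z)=\Psi_{n_i}(z^{p_{i+1}})\Phi_{n_i}(z)$. So the absolute values of the coefficients of $\Psi_{n_i}$ have sum at most $2S_{n_1}\ldots S_{n_{i-1}}$. For $i\ge1$
$$\Phi_{n_{i+1}}(z)=\Psi_{n_i}(z)\cdot\frac{\Phi_{n_i}(z^{p_{i+1}})}{z^{n_i}-1}.$$
The coefficients of the last fraction are bounded by $A_{n_i}$, because the exponents in its numerator are distinct modulo $n_i$. By \eqref{MN} we conclude that
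$$\frac{A_{n_{i+1}}}{M_{i+1}}\le2\,\frac{A_{n_i}}{M_i}\prod_{l=1}^{i-1}\frac{S_{n_l}}{N_l}.$$
All the quotients on the right are at most $1$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T three}]
Constants in this proof may depend on the $\alpha_i$ and on $\varepsilon$. Put $\eta=\frac1{10}\min\{\varepsilon,\alpha_1\}$ and $\beta_i=\alpha_i+3i\eta$, and let
$$J_i=[x^{\beta_i},x^{\beta_i+\eta}],\qquad Y=\tfrac15x^{\beta_2+\beta_3}.$$
We have $\sum_{p\in J_i}1/p\asymp1$, and an integer in $[Y,2Y]$ has $O(1)$ prime factors in $J_i$. So a positive proportion of these integers have such a factor.

We use the theorem of K.~Matom\"aki and M.~Radziwi\l\l{} \cite[Theorem 1]{MR} in the following form. For each $\rho>0$ there is an $H$ such that, for large $Y$ and every multiplicative $f:\mathbb N\to[-1,1]$, the means of $f$ on $[y,y+H]$ and on $[Y,2Y]$ differ by at most $\rho$ for all but $\rho Y$ integers $y\in[Y,2Y]$. Apply it to the indicator of the integers with no prime factor in $J_i$. We obtain a constant $H$ such that for at least $Y/2$ integers $y\in[Y,2Y]$ there are
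$$p_i\in J_i,\quad h_i\in[2iH,(2i+1)H]\quad\text{with}\quad p_i\mid y+h_i\qquad(i=1,2,3).$$

Put $w=y+\frac12$. Let $\sigma>0$ be a constant, and suppose that $\|w/p_1p_m\|<\sigma$ for $m=2$ or $m=3$. The integer $u=(y+h_m)/p_m$ satisfies $\|u/p_1\|<2\sigma$ and $p_mu\equiv h_m-h_1\not\equiv0\pmod{p_1}$. For given $p_1,h_1,h_m$ this confines $p_m$ to at most $4\sigma p_1$ classes modulo $p_1$. By the Brun--Titchmarsh inequality, the reciprocals of these primes $p_m$ have sum $O(\sigma)$. Since $p_1p_m\le Y$, each pair $p_1,p_m$ gives $O(Y/p_1p_m)$ values of $y$. So there are $O(\sigma Y)$ such $y$ in total.

Taking $\sigma$ small, we find $y$ for which $|F_0(w/p_1p_2)|\gg1$ and $|F_0(w/p_1p_3)|\gg1$. As $0<w/p_2p_3\le\frac12$, we also have $|F_1(w/p_2p_3)|\gg p_1$. Finally $\delta_i(w)\ll1$ for $i=1,2,3$. Therefore $|F_3(w)|\gg np_1$, and so $A_n\gg p_1$.
\end{proof}

\section{Primes in arithmetic progressions}

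We need clusters of primes near $X$ in a progression whose modulus is a power of $X$. R.C.~Baker and L.~Zhao \cite{BZ} found such clusters for moduli without large prime factors. Our moduli do have large prime factors, but we are free to choose them outside a thin set.

\begin{lemma}\label{L distribution}
Let $A>0$. For every large $X$ there is a set $\mathcal B_X$ of primes, with at most $u^{1/4}$ elements up to $u$ for every $u\ge1$, which has the following property. If $Q\le X^{7/20}$ is a product of at most $k$ distinct primes outside $\mathcal B_X$, then
$$\sum_{q\le X^{1/100}}\ \max_{(b,Qq)=1}\ \max_{2\le u\le3X}\left|\pi(u;Qq,b)-\frac{\operatorname{li}u}{\varphi(Qq)}\right|\ll_{A,k}\frac X{\varphi(Q)(\log X)^A}.$$
\end{lemma}

\begin{proof}
Put $\mathcal L=\log X$. Let $N(\sigma,T,\chi)$ count the zeros $\rho=\beta+i\gamma$ of $L(s,\chi)$ with $\beta\ge\sigma$ and $|\gamma|\le T$. For $\frac12\le\sigma\le1$ and $T\ge2$, H.L.~Montgomery \cite[Theorems 12.1 and 12.2]{Mo} proved that
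\begin{align*}
\sum_{\chi\bmod r}N(\sigma,T,\chi)&\ll(rT)^{\frac52(1-\sigma)}(\log rT)^{14},\\
\sum_{r\le R}\ \sum_{\substack{\chi\bmod r\\ \text{primitive}}}N(\sigma,T,\chi)&\ll(R^2T)^{\frac52(1-\sigma)}(\log RT)^{14}.
\end{align*}

Put $\sigma_0=1-10(A+17)(\log\mathcal L)/\mathcal L$. Call a primitive character of conductor at most $X$ \emph{bad} if $N(\sigma_0,X,\chi)>0$. By the second estimate there is $B=B(A)$ such that there are at most $\mathcal L^B$ bad characters, and at most $\mathcal L^B$ primes dividing their conductors. Let $\mathcal B_X$ consist of those among these primes which exceed $\mathcal L^{4B}$. This set is as thin as claimed.

Let $E(\chi)=\max_{u\le3X}|\psi(u,\chi)|$, with $u$ subtracted from $\psi(u,\chi)$ if $\chi$ is principal. By orthogonality and partial summation, it is enough to show that
\begin{equation}\label{characters}
\sum_{q\le X^{1/100}}\frac1{\varphi(Qq)}\sum_{\chi\bmod Qq}E(\chi)\ll\frac X{\varphi(Q)\mathcal L^A}.
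\end{equation}
We will use the bounds $\varphi(Qq)\ge\varphi(Q)\varphi(q)$ and $\sum_{q\le X}1/\varphi(q)\ll\mathcal L$.

Let $r=Qq\le X^{9/25}$. The explicit formula \cite[Chapter 19]{D} gives
$$E(\chi)\ll X^{3/5}\mathcal L^2+\sum_{\beta>3/5,\ |\gamma|\le X}\frac{X^\beta}{|\rho|}.$$
Sum this over the characters modulo $r$ which are not induced by bad ones. By the first density estimate the result is
$$\ll X^{24/25}\mathcal L^2+\mathcal L^{16}\max_{\substack{3/5\le\sigma\le\sigma_0\\2\le T\le X}}\frac{X^\sigma(rT)^{\frac52(1-\sigma)}}T\ll\mathcal L^{16}X^{1-(1-\sigma_0)/10}=\frac X{\mathcal L^{A+1}}.$$
This is acceptable in \eqref{characters}.

It remains to show that the characters induced by one bad character, of conductor $f$, contribute $O(X\mathcal L^{-A-B}/\varphi(Q))$. Put $C=4Bk+2(A+B+1)$. If $f\le\mathcal L^C$, this follows from the Siegel--Walfisz theorem. If $f>\mathcal L^C$, note that $(f,Q)\le\mathcal L^{4Bk}$, because $Q$ has no factor in $\mathcal B_X$. So $f\mid Qq$ forces $q$ to be a multiple of $f'=f/(f,Q)>\mathcal L^{2(A+B+1)}$. The trivial bound $E(\chi)\ll X$ now gives the contribution $O(X\mathcal L/\varphi(Q)\varphi(f'))$. This suffices, since $\varphi(f')\gg\sqrt{f'}$.
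\end{proof}

We recall a special case of a theorem of J.~Maynard \cite[Theorem 3.1]{Ma}. Let $x$ be a large integer. Consider $t$ distinct linear functions $L(u)=Qu+b$ with $1\le Q,b\le x$, whose product has no fixed prime divisor. Let $\pi_L(q,a)$ count the integers $u\in[x,2x)$ with $u\equiv a\pmod q$ and $L(u)$ prime, and put $\pi_L=\pi_L(1,0)$. Suppose that for each $L$
\begin{equation}\label{maynard}
\begin{gathered}
\pi_L\ge\frac{Qx}{2\varphi(Q)\log x},\\
\sum_{q\le x^{1/200}}\max_{(L(a),q)=1}\left|\pi_L(q,a)-\frac{\varphi(Q)\pi_L}{\varphi(Qq)}\right|\le\frac{\pi_L}{(\log x)^{100t^2}}.
\end{gathered}
\end{equation}
If $t$ is large enough in terms of $k$, then for $\gg_tx/(\log x)^t$ integers $u\in[x,2x)$ at least $k$ of the numbers $L(u)$ are prime.

Fix such a $t=t(k)$, and from now on take the sets $\mathcal B_X$ with $A=100t^2+3$.

\begin{lemma}\label{L clusters}
Let $\mathcal Z$ be a fixed set of $t$ primes greater than $t$. Let $X$ be large and let $Q$ be as in Lemma \ref{L distribution}.
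\begin{itemize}
\item[(i)] Every reduced class modulo $Q$ contains at least $X^{1/2}$ primes in $[X,3X]$.
\item[(ii)] Suppose that $(a+z,Q)=1$ for all $z\in\mathcal Z$. Then for at least $X^{1/2}$ integers $P\equiv a\pmod Q$ the set $P+\mathcal Z$ lies in $[X,3X]$ and contains at least $k$ primes.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from the term $q=1$ in Lemma \ref{L distribution}.

For (ii), let $0\le a<Q$ and $x=\lceil X/Q\rceil\ge X^{13/20}$. Consider the functions $L(u)=Qu+a+z$ for $z\in\mathcal Z$. They map $[x,2x)$ into $[X,3X]$. Their product has no fixed prime divisor: for $p\mid Q$ this is the hypothesis, and for $p\nmid Q$ the set $\mathcal Z$ misses some class modulo $p$. Lemma \ref{L distribution} gives $\pi_L\sim Qx/(\varphi(Q)\log X)$, hence the first inequality in \eqref{maynard}. It also gives the second one. So Maynard's theorem applies, and we take $P=Qu+a$.
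\end{proof}

\section{Proof of main result}

The next lemma works for primes of arbitrary sizes. It may be viewed as an extension of \cite[Lemma 5]{BPV}. Congruences of this shape appear in \cite{B3}, where they are applied to different polynomials.

\begin{lemma}\label{L congruences}
Let $z_1,\ldots,z_k$ be distinct odd positive integers with product $Z$. Suppose that $p_1\ge4Z$ and
\begin{equation}\label{congruences}
p_m\equiv z_m-z_j\pmod{p_j}\qquad\text{for all }j<m.
\end{equation}
Then $A_n\ge(5Z)^{-2^{k-1}}M_n$.
\end{lemma}

\begin{proof}
Put $z_I=\prod_{i\in I}z_i$. Choose an odd integer $U$ with $U\equiv Z/z_j\pmod{p_j}$ for all $j$. We claim that for every set $I$ there is an integer $U_I\equiv|I|+1\pmod2$ such that
$$U_I\equiv\frac Z{z_Iz_j}\pmod{p_j}\ \text{ for }j<\min I,\qquad\left|\frac U{p_I}-U_I\right|\le\frac{2Z}{p_{\min I}}.$$
For $I=\emptyset$ we take $U_I=U$; here the congruence holds for all $j$ and the difference is $0$.

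Let $I=\{m\}\cup J$, where $m$ is smaller than all elements of $J$. Put
$$U_I=\frac{U_J-Z/z_I}{p_m}.$$
This is an integer, and its parity is opposite to that of $U_J$. For $j<m$ the congruence \eqref{congruences} gives
$$U_I\equiv\frac Z{z_J}\left(\frac1{z_j}-\frac1{z_m}\right)\frac1{z_m-z_j}=\frac Z{z_Iz_j}\pmod{p_j}.$$
Moreover $U/p_I-U_I=(U/p_J-U_J+Z/z_I)/p_m$, which is at most $2Z/p_m$ in absolute value. The claim follows by induction.

Now put $y=U/2$. If $|I|$ is odd, then $0<\|y/p_I\|\le Z/p_{\min I}$. If $|I|$ is even, then $\|y/p_I\|\ge\frac14$. By the definition of $F_k$ and \eqref{MN},
$$nA_n\ge|F_k(y)|\ge\left(\frac{\sqrt2}{2\pi Z}\right)^{2^{k-1}}N_k,$$
which implies the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T main}(i)]
Let $X_1<\ldots<X_r$ be the distinct values of the $x_i$. Fix disjoint sets $\mathcal Z_1,\ldots,\mathcal Z_k$, each consisting of $t$ odd primes greater than $t$. For $b=1,\ldots,r$ in turn we choose the primes $p_m$ with $x_m=X_b$, together with distinct numbers $z_m\in\mathcal Z_b$. We keep all the primes outside $\mathcal B=\mathcal B_{X_1}\cup\ldots\cup\mathcal B_{X_r}$.

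Let $Q$ be the product of the primes chosen before step $b$. By the hypothesis, $Q\le3^kX_b^{1/3}\le X_b^{7/20}$. Take $a$ with $a\equiv-z_j\pmod{p_j}$ for all $p_j\mid Q$. For $z\in\mathcal Z_b$ the number $z-z_j$ is nonzero and bounded, so $(a+z,Q)=1$.

Lemma \ref{L clusters}(ii) provides at least $X_b^{1/2}$ integers $P$. For only $O(X_b^{1/4})$ of them does $P+\mathcal Z_b$ meet $\mathcal B$. Take one of the others, and choose as many primes $p_m=P+z_m$ as we need, in increasing order.

Then \eqref{congruences} holds. Indeed, if $p_j$ was chosen at the same step as $p_m$, then $p_m-p_j=z_m-z_j$. If it was chosen earlier, then $P\equiv-z_j\pmod{p_j}$. Since $Z\ll1$, Lemma \ref{L congruences} completes the proof.
\end{proof}

For part (ii) we follow the inductive scheme of \cite{B2}, but we fix the residue of the evaluation point modulo each prime, as was done in \cite{B3} for $k=3$.

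\begin{proof}[Proof of Theorem \ref{T main}(ii)]
Let $\mathcal B$ be as above and put $Y_0=0$, $W_0=1$. For $m=1,\ldots,k$ we choose a prime $p_m\in[x_m,3x_m]\setminus\mathcal B$ and integers $Y_m$, $W_m$ such that
\begin{gather*}
p_mW_{m-1}\equiv Y_{m-1}+m\pmod{n_{m-1}},\qquad Y_m\equiv-j\pmod{p_j}\ \text{ for }j\le m,\\
W_m\equiv W_{m-1}\pmod{n_{m-1}},\qquad p_m\nmid W_m,\qquad\left|W_m-p_m\left(Y_{m-1}+\tfrac m2\right)\right|\le n_{m-1}.
\end{gather*}
The prime exists by Lemma \ref{L clusters}(i), since $W_{m-1}$ and $Y_{m-1}+m$ are coprime to $n_{m-1}$. For $W_m$ there are two consecutive members of the given class in the given interval, and $p_m$ cannot divide both.

Put $Y=Y_k$ and $y_j=Y+\frac{j+1}2$. Let $l<m\le j$. The integer $(Y+m)/p_m$ is congruent to $W_{m-1}$ modulo $n_{m-1}$, and so to $W_l$ modulo $n_l$. As $n_{l-1}/p_l\to0$, we obtain
$$\frac{y_j}{p_lp_m}\equiv\frac{W_l}{p_l}+o(1)\equiv y_{l-1}+o(1)\pmod{n_{l-1}}.$$
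By \eqref{strip} it follows that $|F_{l-1}(y_j/p_lp_m)|=|F_{l-1}(y_{l-1})|+o(N_{l-1})$.

At the point $w=Y+u$, where $u=\frac{j+1}2$, the absolute value of the fraction in \eqref{product} is asymptotic to
$$\frac{2n_j|\sin\pi u|}{(2\pi)^j\prod_{m=1}^j|u-m|}=\frac{n_j}{(2\pi)^{j-1}\Gamma\left(\frac{j+1}2\right)^2}.$$
If $u$ is an integer, the left side is understood as a limit. By induction on $j$ we get $|F_j(y_j)|\sim\ell_jN_j$, where $\ell_0=2$ and
$$\ell_j=(2\pi)^{1-j}\,\Gamma\left(\tfrac{j+1}2\right)^{-2}\prod_{l<m\le j}\ell_{l-1}.$$
Dividing two consecutive terms, we see that this is the sequence \eqref{ell}. Hence $A_n\ge(\ell_k-o(1))M_n$.

Finally, $\ell_2=4/\pi^2$, and $c_{j+1}=\frac2{\pi(j+1)}\ell_1\ell_2c_3\ldots c_j$ for $j\ge2$. By the strict logarithmic convexity of $\Gamma$ we have $\Gamma(\frac j2+1)^2<\frac{j+1}2\Gamma(\frac{j+1}2)^2$. So \eqref{ell} gives $\ell_k>c_k$ by induction.
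\end{proof}

\begin{proof}[Proof of Corollary \ref{C monomial}]
One implication follows from $A_n\le M_n$. For the other one, write $M_n=\prod_{i=1}^kp_i^{\beta_i}$. Apply Theorem \ref{T main}(i) with $x_1=\ldots=x_{j-1}$ fixed and $x_j=\ldots=x_k\to\infty$. This gives $\sum_{i\ge j}(\gamma_i-\beta_i)\ge0$ for every $j$. By summation by parts, $\sum_i(\gamma_i-\beta_i)\log p_i\ge0$ whenever $p_1<\ldots<p_k$.
\end{proof}

\section{Upper bound for six primes}

Let $q_1<\ldots<q_s$ be primes and let $y$ be real. For every set $\{a,b,c\}$ of three indices let $m_{abc}$ be an integer nearest to $y/q_aq_bq_c$; it does not depend on the order of the indices. For distinct $a,b,c,d$ put
$$[ab|cd]=q_am_{acd}-q_bm_{bcd}.$$
This integer is antisymmetric in $a,b$ and symmetric in $c,d$. Directly from the definition,
\begin{equation}\label{identity}
q_c[ab|cd]=q_b[ac|bd]-q_a[bc|ad].
\end{equation}
For $K\ge1$ we say that $(y;q_1,\ldots,q_s)$ is \emph{$K$-regular} if
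$$\left|\frac y{q_bq_c}-q_am_{abc}\right|\le K\ \text{ for }a<b<c,\qquad[ab|cd]\ne0\ \text{ for }a<b<c<d.$$

\begin{lemma}\label{L regular}
Let $|G_j(y)|\gg M_j/K$, and let $q_1<\ldots<q_s$ be some of the primes $p_1,\ldots,p_j$. Then $q_2\ll K^2$ or $(y;q_1,\ldots,q_s)$ is $O(K)$-regular.
\end{lemma}

\begin{proof}
By \eqref{MN} and \eqref{strip}, every factor of $G_j(y)$ satisfies $|F_{l-1}(y/p_lp_m)|\gg N_{l-1}/K$. Apply parts (i) and (ii) of Lemma \ref{L large} to these factors.
\end{proof}

Put $C_{cd}=[12|cd]$. For a $K$-regular system, the triangle inequality gives
\begin{equation}\label{sizes}
\begin{aligned}
&0<|[ab|cd]|\le2K&&\text{if }a<b<\min\{c,d\},\\
&|[1i|2d]|\le2Kq_i/q_2,\quad|[2i|1d]|\le2Kq_i/q_1&&\text{if }i,d\ge3,\\
&|[1j|id]|,\ |[2j|id]|\le2Kq_j/q_i&&\text{if }3\le i<\min\{j,d\}.
\end{aligned}
\end{equation}
These bounds allow us to turn congruences into equalities.

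\begin{lemma}\label{L linear}
Let $(y;q_1,\ldots,q_s)$ be $K$-regular, with $s\ge5$ and $q_5<q_1q_2/8K^2$. For $i=3,4,5$ the numbers
$$\mu_i=\frac{[1i|2d]}{C_{id}},\qquad\lambda_i=\frac{[2i|1d]}{C_{id}}$$
do not depend on the choice of $d\notin\{1,2,i\}$. They are nonzero and $q_i=\mu_iq_2-\lambda_iq_1$.

Put $v_i=(\mu_i,\lambda_i)$. If $3\le i<j\le5$, $d>i$ and $d\ne j$, then the linear form
$$\phi_{ijd}(\mu,\lambda)=[1i|jd]\frac\mu{\mu_i}-[2i|jd]\frac\lambda{\lambda_i}$$
satisfies $\phi_{ijd}(v_i)=C_{jd}$ and $\phi_{ijd}(v_j)=C_{id}$.
\end{lemma}

\begin{proof}
By \eqref{identity},
\begin{equation}\label{qi}
q_iC_{id}=q_2[1i|2d]-q_1[2i|1d].
\end{equation}
This is the formula for $q_i$. Since $0<|C_{id}|\le2K<q_1$, neither $q_1$ nor $q_2$ divides the left side. So both brackets are nonzero.

By \eqref{qi}, the integer $[1i|2d]C_{id'}-[1i|2d']C_{id}$ is divisible by $q_1$. By \eqref{sizes} its absolute value is at most $8K^2q_i/q_2<q_1$, so it vanishes. Thus $\mu_i$ does not depend on $d$, and then neither does $\lambda_i$.

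Next, \eqref{identity} gives $q_j[1i|jd]\equiv q_i[1j|id]\pmod{q_1}$. Multiply this by $C_{ij}$ and use \eqref{qi} twice. We get
$$[1j|2i]\,[1i|jd]\equiv[1i|2j]\,[1j|id]\pmod{q_1}.$$
By \eqref{sizes} both sides are at most $4K^2q_j/q_2<q_1/2$ in absolute value, so they are equal. This means that $[1j|id]=[1i|jd]\mu_j/\mu_i$. The same argument modulo $q_2$, with the bound $4K^2q_j/q_1<q_2/2$, shows that $[2j|id]=[2i|jd]\lambda_j/\lambda_i$. Therefore
$$\phi_{ijd}(v_j)=[1j|id]-[2j|id]=C_{id}.$$
Finally $\phi_{ijd}(v_i)=[1i|jd]-[2i|jd]=C_{jd}$.
\end{proof}

\begin{lemma}\label{L six}
If $(y;q_1,\ldots,q_6)$ is $K$-regular and $q_5<q_1q_2/8K^2$, then $q_4\le32K^3q_3$.
\end{lemma}

\begin{proof}
For $j=4,5$ put $\xi_j=\mu_j/\mu_3$ and $\zeta_j=\lambda_j/\lambda_3$. By \eqref{sizes},
$$q_4\le q_j\le|\mu_j|q_2+|\lambda_j|q_1\le2Kq_3(|\xi_j|+|\zeta_j|).$$
So it is enough to show that $|\xi_j|,|\zeta_j|\le8K^2$ for one of these $j$.

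Note that $\phi_{345}=\phi_{354}$. By Lemma \ref{L linear}, the values $\phi_{345}(v_j)$ and $\phi_{3j6}(v_j)$ give two linear equations for $\xi_j,\zeta_j$. Their coefficients and right sides are nonzero integers of absolute value at most $2K$. If the forms $\phi_{345}$ and $\phi_{3j6}$ are not proportional for some $j$, then Cramer's rule finishes the proof.

Otherwise $\phi_{346}$ and $\phi_{356}$ are proportional. Comparing their values at $v_3$, we get $C_{56}\phi_{346}=C_{46}\phi_{356}$. This form takes the value $C_{56}C_{36}$ at $v_4$ and the value $C_{46}C_{36}$ at $v_5$. So does the form $C_{36}\phi_{456}$.

The vectors $v_4$ and $v_5$ are linearly independent. Indeed, otherwise $q_5/q_4=\mu_5/\mu_4=[15|24]/[14|25]$, so $q_5$ divides $[15|24]$. This is impossible, because $0<|[15|24]|\le2Kq_5/q_2<q_5$.

Hence $C_{56}\phi_{346}=C_{36}\phi_{456}$. Comparing the coefficients, we obtain
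$$\xi_4=\frac{C_{36}[14|56]}{C_{56}[13|46]},\qquad\zeta_4=\frac{C_{36}[24|56]}{C_{56}[23|46]}.$$
Both numbers are at most $4K^2$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T six}]
Put $j=i+3$ and $(q_1,\ldots,q_6)=(p_{i-2},\ldots,p_{i+3})$. Take $y$ with $|G_j(y)|=2^jM_j/K_j$. By Lemmas \ref{L regular} and \ref{L six}, at least one of the following holds:
$$q_2\ll K_j^2,\qquad q_1q_2/q_5\ll K_j^2,\qquad q_4/q_3\ll K_j^3.$$
Since $q_1q_2/q_5<q_2$, in each case $\Delta_i\ll K_j^3$. Now apply Lemma \ref{L height}.
\end{proof}

\section{Upper bound for five primes}

\begin{proof}[Proof of Theorem \ref{T five}]
By Lemma \ref{L height} we may assume that $k=5$. If the theorem is false for some $\varepsilon$, then there is a sequence of numbers $n$ with $P=p_1\to\infty$ and
$$p_4=P^{1+o(1)},\qquad P^{1+\varepsilon}\le p_5\le P^{3/2-\varepsilon},\qquad A_n\ge M_nP^{-o(1)}.$$
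Call a rational number \emph{small} if its numerator and denominator are at most $P^{o(1)}$ in absolute value. Every rational number in Steps 2--4 has denominator $P^{o(1)}$, so congruences modulo the $p_j$ make sense.

\medskip\noindent\emph{Step 1. The choice of $y$.}
Put $K=(M_n/A_n)(\log P)^6=P^{o(1)}$. Let $\mathcal Y$ be the set of half-integers $y\in[0,n]$ with $|G_5(y)|\ge M_n/K$. The remaining $y$ contribute $O(A_n/\log P)$ to \eqref{fourier}. Hence
\begin{equation}\label{mass}
\sum_{y\in\mathcal Y}\frac1{\delta_1(y)\ldots\delta_5(y)}\gg\frac1K.
\end{equation}

For $y\in\mathcal Y$ the system $(y;p_1,\ldots,p_5)$ is $O(K)$-regular by Lemma \ref{L regular}. So $y/p_4p_5$ is within $O(K)$ of a multiple of each of $p_1,p_2,p_3$. This confines $y$ to $O(K^3)$ intervals of length $p_4p_5<n_3$. Furthermore $y$ is within $O(Kp_2p_3)$ of a multiple of $n_3$. Therefore $\mathcal Y$ is covered by $P^{o(1)}$ intervals of length $P^2$.

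For $i\ne j$, each class modulo $p_ip_j$ thus contains at most $P^{o(1)}$ elements of $\mathcal Y$. So $\sum_{y\in\mathcal Y}1/\delta_i(y)\delta_j(y)\le P^{o(1)}$. It follows that the terms with $\max_m\delta_m(y)>H$ contribute at most $P^{o(1)}/H$ to \eqref{mass}. Hence we can fix $y\in\mathcal Y$ with $\delta_m(y)\le P^{o(1)}$ for all $m$.

For this $y$ we have $|F_5(y)|\ge N_5P^{-o(1)}$. By Lemma \ref{L large},
$$y\equiv a_j\pmod{p_j}\qquad(j=1,\ldots,5)$$
with distinct small half-integers $a_j$.

Let $y'$ be an integer nearest to $y/p_4p_5$. We have $|F_3(y/p_4p_5)|\gg N_3/K$. By parts (iii) and (i) of Lemma \ref{L large}, the number $y/p_2p_3p_4p_5$ is within $O(K)$ of a multiple of $p_1$. After subtracting a multiple of $n$ from $y$, we may therefore assume that $|y'|\le P^{2+o(1)}$.

\medskip\noindent\emph{Step 2. New coordinates.}
Apply Lemma \ref{L linear} with $q_j=p_j$. Put $v_1=(0,-1)$ and $v_2=(1,0)$, so that the map $(\mu,\lambda)\mapsto\mu p_2-\lambda p_1$ sends $v_j$ to $p_j$ for every $j$. The coordinates of $v_1,\ldots,v_4$ are small, and those of $v_5$ are at most $p_5P^{-1+o(1)}$ in absolute value. Put $U=[13|45]$, $V=[23|45]$ and $\phi_j=\phi_{345}(v_j)$. Then
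$$\phi_1=V/\lambda_3,\quad\phi_2=U/\mu_3,\quad\phi_3=C_{45}=U-V,\quad\phi_4=C_{35},\quad\phi_5=C_{34}.$$
All these numbers are small and nonzero.

For $j\le3$ put $b_j=y'-p_jm_{j45}$. These are small integers with $b_3-b_1=U$ and $b_3-b_2=V$; in particular $b_1\ne b_2$. Define vectors $u,u'$ by $v_j=\phi_j(u+b_ju')$ for $j=1,2$. They form a basis with small coordinates, and $\phi_{345}(u)=1$, $\phi_{345}(u')=0$. So $v_j=\phi_j(u+z_ju')$ for all $j$, with some rational numbers $z_j$. Let $X$ and $Y$ be the images of $u$ and $u'$ under the above map. Then
$$p_j=\phi_jr_j,\qquad r_j=X+z_jY,\qquad|X|,|Y|\le P^{1+o(1)}.$$

We have $z_1=b_1$, $z_2=b_2$ and $z_3=(Ub_2-Vb_1)/(U-V)=b_3$. The number $z_4$ is small, and $|z_5|=p_5P^{-1+o(1)}$. The $z_j$ are distinct, because the quotients $p_i/p_j$ are not small. Moreover $Y\not\equiv0\pmod{p_j}$. Otherwise also $X\equiv0$, and $p_j$ would divide both $p_1$ and $p_2$.

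\medskip\noindent\emph{Step 3. A number with prescribed residues.}
For $j=4,5$, the identity \eqref{identity} and Lemma \ref{L linear} give
$$p_1[3j|12]=p_3[1j|23]-p_j[13|2j]=p_1C_{3j}(\mu_3\lambda_j-\lambda_3\mu_j).$$
The last factor is $\det(v_3,v_j)=\phi_3\phi_j(z_j-z_3)\det(u,u')$, and $C_{3j}\phi_j=\phi_4\phi_5$. Hence
$$p_1p_2[3j|12]=\gamma(z_j-z_3)r_1r_2,$$
where the small number $\gamma=\phi_1\ldots\phi_5\det(u,u')$ is the same for both $j$.

Put $t_0=y-n_3m_{123}$, so that $|t_0|\le P^{2+o(1)}$. For $j=4,5$ we have $t_0+p_1p_2[3j|12]=y-p_1p_2p_jm_{12j}$. So
$$t_0+\gamma(z_j-z_3)r_1r_2\equiv a_j\pmod{p_j}.$$
This clearly holds for $j=1,2,3$ as well. Since $(z_j-z_3)Y\equiv-r_3\pmod{p_j}$, we obtain
\begin{equation}\label{t0}
Yt_0-\gamma r_1r_2r_3\equiv a_jY\pmod{p_j}\qquad(j=1,\ldots,5).
\end{equation}

For $j\le3$ we have $Yy'+X\equiv Y(b_j-z_j)=0\pmod{p_j}$. Also $|Yy'+X|\le P^{3+o(1)}$. Therefore
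$$Yy'+X=\tau r_1r_2r_3$$
with a small $\tau$. If $\tau=0$, then $p_j=\phi_jY(b_j-y')$ for $j=1,2$. As $p_1$ and $p_2$ are coprime, $Y$ is then small. This gives $p_5=\phi_5(X+z_5Y)\le P^{1+o(1)}$, which is false. So $\tau\ne0$.

Put $\kappa=\gamma/\tau$ and $t=t_0-\kappa y'$. Then $Yt=Yt_0-\gamma r_1r_2r_3+\kappa X$, and \eqref{t0} yields
\begin{equation}\label{t}
|t|\le P^{2+o(1)},\qquad t\equiv a_j-\kappa z_j\pmod{p_j}\qquad(j=1,\ldots,5).
\end{equation}

\medskip\noindent\emph{Step 4. Interpolation.}
Consider pairs $(f,g)$ of binary quadratic forms such that
\begin{equation}\label{forms}
f(-z_j,1)=(a_j-\kappa z_j)\,g(-z_j,1)\qquad(j=1,\ldots,4).
\end{equation}
These are four linear equations with small coefficients in six unknowns. So there are two linearly independent solutions with small coefficients. For each of them, by \eqref{t}, the number $t\,g(X,Y)-f(X,Y)$ is divisible by $p_1,\ldots,p_4$, and its absolute value is at most $P^{4+o(1)}$. Hence it is a small multiple of $n_4$. Taking a linear combination, we get a nonzero solution of \eqref{forms}, with small coefficients, for which
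$$t\,g(X,Y)=f(X,Y).$$

Consider the polynomial
$$R(z)=(a_5-\kappa z)\,g(-z,1)-f(-z,1),$$
of degree at most $3$. Reducing the last equality modulo $p_5$, we get $R(z_5)\equiv0\pmod{p_5}$. The numerator of $R(z_5)$ is at most $p_5^3P^{-3+o(1)}<p_5$ in absolute value, so $R(z_5)=0$. But $R$ has small coefficients and $|z_5|\ge P^{\varepsilon-o(1)}$. Hence $R$ is the zero polynomial.

Now \eqref{forms} gives $(a_5-a_j)\,g(-z_j,1)=0$ for $j\le4$. The $a_j$ are distinct, and so are the $z_j$. Thus $g=0$, and then $f=0$. This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} R.C. Baker, L. Zhao, \emph{Gaps of smallest possible order between primes in an arithmetic progression}, arXiv:1412.0574.

\bibitem{BPV} P.T. Bateman, C. Pomerance, R.C. Vaughan, \emph{On the size of the coefficients of the cyclotomic polynomial}, in: Topics in classical number theory (Budapest, 1981), Colloq. Math. Soc. J\'anos Bolyai 34, North-Holland, 1984, 171--202.

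\bibitem{Bo} \'A. Bors\'anyi, \emph{Lower bounds for coefficients of certain cyclotomic polynomials}, arXiv:2403.13159.

\bibitem{B1} B. Bzd\k{e}ga, \emph{On the height of cyclotomic polynomials}, Acta Arith. 152 (2012), 349--359.

\bibitem{B2} B. Bzd\k{e}ga, \emph{On a generalization of the Beiter Conjecture}, Acta Arith. 173 (2016), 133--140.

\bibitem{B3} B. Bzd\k{e}ga, \emph{Products of cyclotomic polynomials on unit circle}, arXiv:1606.07622.

\bibitem{D} H. Davenport, \emph{Multiplicative number theory}, 3rd ed., Springer, 2000.

\bibitem{MR} K. Matom\"aki, M. Radziwi\l\l, \emph{Multiplicative functions in short intervals}, Ann. of Math. 183 (2016), 1015--1056.

\bibitem{Ma} J. Maynard, \emph{Dense clusters of primes in subsets}, Compos. Math. 152 (2016), 1517--1554.

\bibitem{Mo} H.L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. 227, Springer, 1971.

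\end{thebibliography}

\end{document}
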